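\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\BMMs}{\mathsf{BMM^{s}}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Pmax}{\mathbb{P}_{max}}

\begin{document}

\title[Stationarily many witnesses]{Stationarily Many Witnesses and Projective Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zoble's theorem on $\BMMs$, the version of Bounded Martin's Maximum that provides a stationary set of witnesses below $\omega_2$. By specializing a tree of theories of countable mice, we derive Projective Determinacy in all generic extensions from $\BMMs$ itself, with no predicate for the nonstationary ideal. The failure of $\BMMs$ in Woodin's model of $\BMM$, which previously required a second core model induction, becomes a corollary. We also shorten the proof that the countable cofinality case of the axiom holds in that model.
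\end{abstract}

\maketitle

\section*{Introduction}

\noindent Bounded Martin's Maximum ($\BMM$) says that a $\Sigma_1$ statement with parameters in $H(\omega_2)$ is true as soon as it can be forced without destroying a stationary subset of $\omega_1$. Zoble \cite{Z} strengthened this by asking that statements about the ordinal $\omega_2^V$ reflect stationarily often.

\begin{quote}
$\BMMs$: For every $\Sigma_1$ formula $\varphi$ and every $b\in H(\omega_2)$, if some stationary set preserving poset forces $(H(\omega_2),\in)\models\varphi(\omega_2^V,b)$, then
$$\{\delta<\omega_2 \mid (H(\omega_2),\in)\models\varphi(\delta,b)\}$$
is stationary.
\end{quote}

\noindent In $\mathsf{BMM^{s,++}}$ the formula may also use a predicate for the nonstationary ideal $\NS$ on $\omega_1$. The axiom $\mathsf{BMM^{s_0,++}}$ is $\mathsf{BMM^{s,++}}$ for those posets which force $\mathrm{cf}(\omega_2^V)=\omega$.

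Let $N$ be the least inner model which contains $\mathbb{R}$ and is closed under $M_1^\#$. Whenever we mention $N$ we assume that it satisfies $\mathsf{AD}$. The \emph{$\BMM$ model} is $N[G]$, for $G\subset\Pmax$ generic over $N$. Woodin \cite[10.99]{W} proved that it satisfies $\BMM^{++}$. Our subject is the main theorem of \cite{Z}.

\begin{thm}[Zoble]\label{main} \
\begin{enumerate}
\item Under $\mathsf{BMM^{s,++}}$, every set generic extension satisfies $\PD$.
\item The $\BMM$ model does not satisfy $\BMMs$.
\item The $\BMM$ model satisfies $\mathsf{BMM^{s_0,++}}$.
\end{enumerate}
\end{thm}

Whether $\BMMs$ alone implies $\PD$ was left open in \cite{Z}, and so (1) and (2) were proved there by two different inductions. We obtain both from one statement, which also answers that question.

\begin{thm}\label{mice}
Assume $\BMMs$. Then $M_n^\#(a)$ exists for every $n<\omega$ and every transitive set $a$. Hence $\PD$ holds in every set generic extension.
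\end{thm}

The plan of the induction is Zoble's, and is adapted from Woodin's proof of $\PD$ from $\mathsf{MM}(c)$; see \cite{SZ}. One \emph{seals} antichains to make $\NS$ saturated in an inner model containing $H(\omega_2)$, applies core model theory there to close $H(\omega_2)$ under the next mouse operator, and \emph{lifts} this closure to $V$. It was also Zoble's idea to use the well-ordering of Caicedo and Veli\v{c}kovi\'c \cite{CV} to turn a stationary set of ordinals into an elementary submodel of $H(\omega_2)$.

The main change is in the lifting. In \cite{Z} the nonexistence of a mouse is witnessed by two stationary sets, and this is why the predicate $\NS$ is needed. We witness it by a function specializing a tree, which is a $\Sigma_1$ matter. This device comes from Claverie and Schindler \cite{CS}, who lift mouse operators of low complexity under $\BPFA$, and it descends from Todorcevic's refutation of square \cite{T}. The point here is that reflection to an elementary submodel of $H(\omega_2)$ makes it work for every projective operator.

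Several parts of the original proof are then unnecessary. For (1) there is no separate base case and no appeal to earlier lower bounds for $\BMM$. Thanks to \cite{JS} we also omit the intermediate mice $M_n^*$, so each step has one sealing and one lifting. For (2) we need neither the definable forms of $\mathsf{MM}(c)$ and of simultaneous reflection nor the second induction. Our proof of (3) keeps Zoble's idea that an iteration map is continuous at an ordinal of cofinality $\omega$. It builds the required condition from a single countable hull, and does not code ordinals by sharps or use $u_2=\omega_2$.

We quote the Caicedo--Veli\v{c}kovi\'c theorem, basic properties of the mice $M_n^\#$, Steel's theorem on saturated ideals, and the basic analysis of $\Pmax$. All of these are also inputs to \cite{Z}, and each is stated where it is first needed. Below we treat the well-ordering first, then sealing, lifting and Theorem \ref{mice}, and last the two assertions about the $\BMM$ model.

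\section{Results}

We write $H$ for $H(\omega_2)$ and $\HC$ for $H(\omega_1)$. Since $\BMMs$ implies $\BPFA$, the following is available.

\begin{thm}[Caicedo, Veli\v{c}kovi\'c]\label{cv}
Assume $\BPFA$. There are $c\subset\omega_1$ and a bijection $e:\omega_2\to H$ whose graph is defined over $H$ by a $\Sigma_1$ formula $\chi(\beta,x,c)$.
\end{thm}

\noindent This is Theorem 2 of \cite{CV} in the form which its proof provides: the proper initial segments of the well-ordering form a $\Sigma_1(c)$ subset of $H$, and $e$ is the increasing enumeration. We fix $c$, $e$ and $\chi$. Apart from this, $\BMMs$ will be used only through the next lemma.

\begin{lem}\label{reflect}
Assume $\BMMs$. Let $\varphi(x)$ be $\Sigma_1$ with parameters in $H$, and suppose that a stationary set preserving poset forces $H(\omega_2)\models\varphi(H^V)$. Then for each regular $\theta>\omega_2$ there is $Y\prec H(\theta)$ such that $h=Y\cap H$ is a transitive element of $H$ and
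$$c\in h\prec H\models\varphi(h).$$
\end{lem}

\begin{proof}
Let $\psi(\delta)$ say that there is a transitive set $h$ of ordinal height $\delta$ such that $c\in h$, $\varphi(h)$ holds, and $\chi$ defines over $h$ a map from $\delta$ onto $h$. This is $\Sigma_1$, and $H^V$ witnesses $\psi(\omega_2^V)$ in the extension. So $\psi$ holds in $V$ on a stationary set. Choose $Y\prec H(\theta)$ with $c,e\in Y$ such that $\delta=Y\cap\omega_2$ belongs to this set. As $\chi$ is upward absolute, the witness to $\psi(\delta)$ can only be $e[\delta]$, which is $Y\cap H$.
\end{proof}

Sealing and lifting use no fine structure, so we isolate what they do use. A \emph{structure over} a transitive set $a$ is a transitive structure in a finite language which includes $\in$ and a constant naming $a$. An \emph{operator} is a class function $F$, possibly partial, assigning to transitive sets $a$ structures $F(a)$ over $a$ in a fixed language, such that the following hold.
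\begin{enumerate}
\item[(F1)] Every element of $F(a)$ is definable in $F(a)$ from members of $a$.
\item[(F2)] A structure $Q$ over $a$ is $F(a)$ if and only if every countable elementary substructure of $Q$ is isomorphic to a value of $F$.
\item[(F3)] $F\upharpoonright\HC$ is definable over $\HC$ without parameters.
\end{enumerate}
Clauses (F2) and (F3) give a definition of $F$, and this is the definition we use inside other models. For a structure $Q$ over $a$ put
$$\Th(Q)=\{(\phi,s)\mid s\in a^{<\omega}\text{ and }Q\models\phi[s]\}.$$
If $Q$ has the definability property in (F1), then it is the transitive collapse of the term model of $\Th(Q)$. It therefore belongs to every inner model to which $\Th(Q)$ belongs.

\begin{lem}[Sealing]\label{seal}
Assume $\BMMs$. Let $n<\omega$ and let $F_k$, for $k<n$, be total operators. There is an inner model $W$ of $\ZFC$ which contains $H$, is closed under each $F_k$, and satisfies that $\NS$ is saturated.
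\end{lem}

\begin{proof}
Let $R=\{(k,a,z)\mid k<n\text{ and }z\in\Th(F_k(a))\}$, and let $W=L(H)[R]$ be the model constructed over $H$ with $R$ as a predicate. It is closed under each $F_k$ by the preceding remark. It has a canonical well-ordering, built level by level from $R$ and the enumeration $e$ of $H$.

Suppose that $\NS$ is not saturated in $W$. Let $\mathcal{A}$ be the least element of $W$ which is a maximal antichain of stationary subsets of $\omega_1$ and does not belong to $H$. Being such an antichain is a first order property of $(H,\in,\mathcal{A})$, so $\mathcal{A}$ is maximal in $V$. Fix a regular $\theta>\omega_2$ with $\mathcal{A}\in L_\theta(H)[R]$. By (F1) and (F2), $H(\theta)$ is closed under the $F_k$ and computes them correctly, so it defines $\mathcal{A}$ from $c$ just as $V$ does.

The set
$$\mathcal{S}=\{X\in[H(\theta)]^\omega\mid X\cap\omega_1\in\textstyle\bigcup(X\cap\mathcal{A})\}$$
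is projective stationary. Indeed, a stationary $S\subset\omega_1$ has stationary intersection with some $A\in\mathcal{A}$, and stationarily many $X$ satisfy $A\in X$ and $X\cap\omega_1\in S\cap A$. So the usual poset which adds a continuous increasing $\omega_1$-chain of members of $\mathcal{S}$ with union $H(\theta)^V$ preserves stationary sets \cite{FMS,FJ}. In its extension, $H(\theta)^V$ and the generic chain witness $\varphi(H^V)$, where $\varphi(h)$ is the $\Sigma_1$ assertion, in the parameters $c$ and $\omega_1$, that there are $M$ and $(X_\xi\mid\xi<\omega_1)$ such that:
\begin{enumerate}
\item[(a)] $M$ is a transitive model of $\ZFC^-$ with $h=H(\omega_2)^M\in M$, in which the $F_k$ are total and the definition of $\mathcal{A}$ yields a set $\mathcal{A}^M$;
\item[(b)] $(X_\xi\mid \xi<\omega_1)$ is a continuous increasing chain with union $M$, and each $X_\xi$ belongs to $M$ and is countable there;
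\item[(c)] $X_\xi\cap\omega_1\in\bigcup(X_\xi\cap\mathcal{A}^M)$ for every $\xi$.
\end{enumerate}
Take $Y$ and $h$ from Lemma \ref{reflect}, and witnesses $M$ and $(X_\xi\mid\xi<\omega_1)$ to $\varphi(h)$ in $V$. Let $\bar Y$ be the transitive collapse of $Y$. The collapse sends $H$ to $h$ and $\mathcal{A}$ to $\mathcal{A}\cap h$.

Both $\bar Y$ and $M$ compute the $F_k$ correctly. A value computed in $\bar Y$ embeds elementarily into a true value, so (F2) applies. Suppose next that $M\models Q=F_k(a)$, and let $X\prec Q$ be countable. By (b), $X$ is contained in some $X'\prec Q$ which belongs to $M$ and is countable there. The collapse of $X'$ is a value of $F_k$ according to $h$, and hence in $V$, as $h\prec H$. Since $X\prec X'$, the collapse of $X$ is a value of $F_k$ too. Thus $Q=F_k(a)$ by (F2).

It follows that $\bar Y$ and $M$ build the same levels of $L(h)[R]$, with the same well-ordering, up to the smaller of their heights. Each finds in this hierarchy a least set with the same first order property over $h$. Therefore
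$$\mathcal{A}^M=\mathcal{A}\cap h.$$

Now let $S\subset\omega_1$ be stationary. For each limit $\xi\in S$ with $X_\xi\cap\omega_1=\xi$, use (c) to choose $A_\xi\in X_\xi\cap\mathcal{A}\cap h$ with $\xi\in A_\xi$. By continuity and pressing down, $A_\xi$ is constant on a stationary set. So every stationary set has stationary intersection with a member of $\mathcal{A}\cap h$. Since $\mathcal{A}$ is an antichain, $\mathcal{A}\subset h$. This contradicts $\mathcal{A}\notin H$.
\end{proof}

\begin{lem}[Lifting]\label{lift}
Assume $\BMMs$. An operator $F$ which is defined on every transitive set in $H$ is total.
\end{lem}

\begin{proof}
For a countable extensional set $x$ with collapse $\pi_x:x\to\bar x$, put
$$t(x)=\{(\phi,s)\mid s\in x^{<\omega}\text{ and }F(\bar x)\models\phi[\pi_x\circ s]\}.$$
A \emph{filtration} of a transitive set $b$ is a continuous increasing sequence $(x_\xi\mid\xi<\omega_1)$ of countable extensional sets with union $b$. Its \emph{tree} is the following order on $\omega_1$:
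$$\xi<_T\eta\quad\text{iff}\quad\xi<\eta\text{ and }t(x_\xi)\subset t(x_\eta).$$
This is a tree order because the theories are complete, so that the inclusion makes $t(x_\xi)$ the restriction of $t(x_\eta)$ to parameters in $x_\xi$.

Call a structure \emph{locally $F$} if each of its countable elementary substructures is isomorphic to a value of $(F\upharpoonright\HC)^V$. We use this notion in $V$ and in $\sigma$-closed extensions, where $\HC$ is unchanged. Given a filtration of $b$, we have:
\begin{quote}
$(\dagger)$ If $Q$ is a structure over $b$ which is locally $F$, then $t(x_\xi)\subset\Th(Q)$ for a club of $\xi$.
\end{quote}
The reason is that for a club of $\xi$ there is a countable $X\prec Q$ with $X\cap b=x_\xi$, and such an $X$ collapses to $F(\bar x_\xi)$. Consequently, if there is such a $Q$ then the tree has an uncountable chain, and all such $Q$ have the same theory.

Suppose that $F(a)$ is undefined, so that $|a|\geq\omega_2$. Let $g\subset\Col(\omega_1,|a|)$ be generic, and fix a filtration of $a$ in $V[g]$. Its terms $x_\xi$ are countable sets of $V$. We claim that its tree has no uncountable chain in $V[g]$.

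Suppose that $B$ is one. For $\xi<\eta$ in $B$, the map $\pi_{x_\eta}\circ\pi_{x_\xi}^{-1}$ extends uniquely, by (F1), to an elementary embedding $F(\bar x_\xi)\to F(\bar x_\eta)$. Every countable subset of the direct limit lies in the image of a single term. So the limit is well-founded, and its collapse $Q$ is locally $F$. It is a structure over $a$ with the definability property in (F1). By $(\dagger)$, $\Th(Q)$ is definable in $V[g]$ from $a$ and $(F\upharpoonright\HC)^V$. The forcing is homogeneous, so $\Th(Q)\in V$, and hence $Q\in V$. Now (F2) gives $Q=F(a)$, a contradiction. This proves the claim.

By \cite{BMR}, a tree without uncountable chains can be specialized by ccc forcing. So a ccc extension of $V[g]$ contains a function $f:\omega_1\to\omega$ which is injective on chains. This model is a proper extension of $V$, and it satisfies $\varphi(H^V)$, where $\varphi(h)$ is the following $\Sigma_1$ assertion.
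\begin{quote}
There are a transitive set $b$, a filtration of $b$ whose terms collapse to elements of $\HC^h$, and a function $f:\omega_1\to\omega$ which is injective on the chains of its tree, where the structures $F(\bar x_\xi)$ are computed in $h$.
\end{quote}
By Lemma \ref{reflect}, $\varphi(h)$ holds in $V$ for some $h\prec H$. By (F3) this $h$ computes the structures $F(\bar x_\xi)$ correctly. So some $b\in H$ has a filtration whose tree has no uncountable chain. But $F(b)$ exists, and this contradicts $(\dagger)$.
\end{proof}

We apply the two lemmas to mice. As usual, $M_n^\#(a)$ is the sound $a$-premouse which is not $n$-small, whose proper initial segments are $n$-small, and whose countable elementary substructures are $(\omega_1+1)$-iterable. Thus $M_0^\#(a)=a^\#$. A set of ordinals $E$ is identified with the transitive closure of $\{E\}$. The following facts are standard; see \cite{S1}, \cite{MSW} and \cite[\S3]{Sch}, and \cite{Ne} for the determinacy.

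\begin{fact}\label{basic}
Let $n<\omega$, and assume that $M_k^\#$ is total for all $k<n$.
\begin{enumerate}
\item[(a)] $M_n^\#$ is an operator. The formula in \textup{(F3)} depends only on $n$, and not on the model of $\ZFC$ in which we work.
\item[(b)] If $M_n^\#$ is total, then it is total in every set generic extension, and $\boldsymbol{\Pi}^1_{n+1}$ determinacy holds there.
\item[(c)] If $n>0$ and $M_n^\#(E)$ exists, then iterating its least measure through the ordinals leaves behind an inner model closed under $M_{n-1}^\#$.
\end{enumerate}
\end{fact}

\noindent In (a), (F1) is soundness and (F2) is immediate from the definition. The formula for (F3) says that the premouse has the right first order form and that choosing branches by the $Q$-structures which $M_{n-1}^\#$ provides succeeds on all countable trees. For $n=0$ it asks that the countable iterates be well-founded.

\begin{thm}[Steel, Woodin]\label{core}
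Let $n<\omega$. Assume that $M_k^\#$ is total for all $k<n$ and that $\NS$ is saturated. Then $M_n^\#(a)$ exists for every transitive $a\in H$.
\end{thm}

\noindent The case $n=0$ is classical. For $n>0$ and countable $a$ this is Steel's theorem \cite[7.1]{S2}, relativized to $M_{n-1}^\#$, with the measurable cardinal removed by \cite{JS}. The extension to $H$ uses the generic ultrapower, and is also written out in \cite[\S4]{IT}. Together these form the core model step of \cite{SZ}, which \cite{Z} quotes at the same point of the argument.

\begin{proof}[Proof of Theorem \ref{mice}]
Let $n<\omega$ and assume that $M_k^\#$ is total for all $k<n$. Let $W$ be given by Lemma \ref{seal} for these operators. Note that $H(\omega_2)^W=H$.

By induction on $k<n$, the model $W$ satisfies that $M_k^\#$ is total. For if this holds below $k$, then $V$ and $W$ agree on $M_k^\#\upharpoonright\HC$ by Fact \ref{basic}(a). So for transitive $a\in W$ the true $M_k^\#(a)$, which lies in $W$, satisfies the criterion (F2) there.

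Theorem \ref{core} now applies in $W$. For each transitive $a\in H$ it gives a structure $Q\in H$ which $W$ takes to be $M_n^\#(a)$. Again $V$ and $W$ agree on $M_n^\#\upharpoonright\HC$, and they have the same countable substructures of $Q$. So $Q$ is $M_n^\#(a)$ in $V$. By Lemma \ref{lift}, $M_n^\#$ is total. This completes the induction, and Fact \ref{basic}(b) gives $\PD$ in every set generic extension.
\end{proof}

Since $\mathsf{BMM^{s,++}}$ implies $\BMMs$, part (1) of Theorem \ref{main} follows.

We turn to the $\BMM$ model, and recall the notation of \cite{W} and \cite{L}. A condition of $\Pmax$ has the form $p=((M_p,I_p),a_p)$. Here $(M_p,I_p)$ is a countable iterable pair satisfying $\mathsf{MA}_{\omega_1}$, and $M_p$ satisfies that $a_p\subset\omega_1$ and that $\omega_1=\omega_1^{L[a_p,x]}$ for some real $x$. We have $q<p$ if $p\in\HC^{M_q}$ and $M_q$ contains an iteration $k:(M_p,I_p)\to(M',I')$ with $k(a_p)=a_q$ and $I'=I_q\cap M'$. For generic $G$ let $a_G=\bigcup_{p\in G}a_p$. We take the following from Woodin's analysis of the model \cite[Chapters 4, 9 and 10]{W}.

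\begin{fact}\label{pmax}
Let $G\subset\Pmax$ be $N$-generic.
\begin{enumerate}
\item[(a)] $N[G]$ satisfies $\ZFC$ and has the same reals as $N$. In $N[G]$ the operation $M_1^\#$ is total and extends that of $N$.
\item[(b)] Each $p\in G$ has a unique iteration $j_p:(M_p,I_p)\to(M_p^*,I_p^*)$ with $j_p(a_p)=a_G$. It has length $\omega_1$, and $I_p^*=\NS^{N[G]}\cap M_p^*$.
\item[(c)] Every element of $H(\omega_2)^{N[G]}$ is $j_p(x)$ for some $p\in G$ and some $x\in M_p$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Work in $N[G]$. Choose an infinite cardinal $\lambda$ and $E\subset\lambda$ with $\mathbb{R},G\in L[E]$. If $\BMMs$ holds, then $Q=M_2^\#(E)$ exists by Theorem \ref{mice}. Let $P$ be the inner model which Fact \ref{basic}(c) produces from $Q$. It contains $\mathbb{R}$ and is closed under $M_1^\#$, so $N\subset P$. It also contains $G$, so $P=N[G]$. The iteration which produced $P$ has critical points above $\lambda$, so every subset of $\lambda$ belongs to $Q$. This is impossible, as $|Q|=\lambda$.
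\end{proof}

For the last part we need one observation. If $k$ witnesses $q<p$ and $q\in G$, then $j_q(k)$ is an iteration of $(M_p,I_p)$ which sends $a_p$ to $a_G$. It is therefore $j_p$, and so
\begin{equation}\tag{$\ddagger$}
j_q(k(x))=j_p(x)\quad\text{for all }x\in M_p.
\end{equation}
In particular, the condition in Fact \ref{pmax}(c) can be replaced by any stronger member of $G$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Work in $N[G]$. Let $\varphi$ be $\Sigma_1$ in the language with $\NS$; we always evaluate it in the $(H(\omega_2),\in,\NS)$ of the model at hand. Let $b\in H$, and let $\mathbb{Q}$ be a stationary set preserving poset which forces $\varphi(\check\omega_2,\check b)$ and $\mathrm{cf}(\check\omega_2)=\omega$. Suppose that $\varphi(\gamma,b)$ fails for all $\gamma$ in a club $C=\dot C_G$.

By Fact \ref{pmax}(c) and $(\ddagger)$, there are $p_0\in G$ and $x_0\in M_{p_0}$ such that $b=j_{p_0}(x_0)$ and, over $N$,
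$$p_0\Vdash\text{``$\dot C$ is club in $\omega_2$ and $\neg\varphi(\gamma,j_{p_0}(x_0))$ for all $\gamma\in\dot C$.''}$$
For the same reason $C=\{j_p(\beta)\mid(p,\beta)\in D\}$, where
$$D=\{(p,\beta)\mid p\in G,\ \beta\in M_p\text{ and }p\Vdash j_p(\beta)\in\dot C\}.$$

Take $\lambda$ so large that $V_\lambda$ contains these objects and all nice $\mathbb{Q}$-names for subsets of $\omega_1$. Let $E$ be a set of ordinals coding $V_\lambda$, and let $Z=M_1^\#(E)$. Then $\mathbb{Q}$ has the stated properties in $Z$. Take a countable $X\prec Z$ containing $\mathbb{Q}$, $G$, $(j_p\mid p\in G)$, $p_0$, $b$, $C$ and $D$. Let $\bar Z$ be its transitive collapse, write bars for images under the collapse, and put $\eta=\omega_2^{\bar Z}$.

We make $\bar Z$ into a condition in the standard way; see \cite{W,L}. Let $\delta$ be its Woodin cardinal. Force over $\bar Z$ with $\bar{\mathbb{Q}}$, then with $\Col(\omega_1,{<}\delta)$, and then with the usual ccc poset for $\mathsf{MA}_{\omega_1}$. Let $M$ be the resulting model, cut at the critical point of the top measure, and let $I=\NS^M$. The ideal $I$ is precipitous in $M$, since the Levy collapse of a Woodin cardinal makes $\NS$ precipitous and ccc forcing preserves this. Iterating the top measure $\omega_1$ times shows that $M$ is a rank initial segment of a transitive model of $\ZFC$ containing all countable ordinals. Hence $(M,I)$ is iterable.

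All three forcings preserve stationary subsets of $\omega_1$. Therefore
$$I\cap\bar Z=\NS^{\bar Z}\quad\text{and}\quad M\models\varphi(\eta,\bar b)\wedge\mathrm{cf}(\eta)=\omega.$$
By the elementarity of $j_{p_0}$ and of the collapse, $\bar a_G$ meets the requirement on the last coordinate of a condition. So $q=((M,I),\bar a_G)$ is a condition, and it lies in $N$ because it is hereditarily countable. For every $p\in G\cap X$, the iteration $\bar{\jmath}_p$ witnesses $q<p$, by Fact \ref{pmax}(b) and elementarity.

Let $G'$ be $N$-generic with $q\in G'$. Then $G\cap X\subset G'$. Write $j'_p$ for the iterations determined by $G'$, and put $j=j'_q$ and $C'=\dot C_{G'}$. By $(\ddagger)$,
$$j(\bar{\jmath}_p(x))=j'_p(x)\quad\text{for all }p\in G\cap X\text{ and }x\in M_p.$$
In particular $j(\bar b)=j'_{p_0}(x_0)$. Every member of $\bar C$ is $\bar{\jmath}_p(\beta)$ for some $(p,\beta)\in D\cap X$, so we also get $j[\bar C]\subset C'$. Now $\bar C$ is cofinal in $\eta$, and $j$ is continuous at $\eta$ because $M\models\mathrm{cf}(\eta)=\omega$. As $M_q^*$ has size $\omega_1$, we have $j(\eta)<\omega_2^{N[G']}$. Hence
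$$j(\eta)=\sup j[\bar C]\in C'.$$
Finally, $\varphi(j(\eta),j(\bar b))$ holds in $M_q^*$. That model is correct about $\NS$ by Fact \ref{pmax}(b), so the same statement holds in $N[G']$. This contradicts $p_0\in G'$.
\end{proof}

We close by noting that the same method gives the sharper form of part (2) in \cite[Theorem 11]{Z}, which concerns posets of size $2^\omega$. In the $\BMM$ model $\BPFA$ holds, $2^\omega=\omega_2$, and $\NS$ is saturated \cite{W}. So $M_2^\#$ is defined on $H$ by Theorem \ref{core}, while the proof of part (2) shows that it is undefined at some $E\subset\omega_2$. For this $E$, the proof of Lemma \ref{lift} applies $\BMMs$ only to $\Col(\omega_1,\omega_2)$ followed by the specialization of a tree on $\omega_1$. The axiom therefore already fails for a proper poset of size $2^\omega$.

\end{document}
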